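\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}
\def\cG{\mathcal{G}}
\def\m{\mathfrak{m}}
\def\HH{\mathbf{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\title[Fujita's conjecture on normal surfaces]
{Fujita's conjecture on normal surfaces.\\
Complete intersections and the multiplicity bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
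We prove Fujita's very ampleness conjecture for all normal complex projective
surfaces with complete intersection singularities; in fact, Reider's theorem holds
on them with the constants of the smooth case. For arbitrary normal Gorenstein
singularities of multiplicity at most $e$, and $L$ ample, we show that $K_X+mL$ is
very ample for $m\geq\max\{4,\lfloor e/4\rfloor+2\}$. Finally, we construct examples
showing that this bound is optimal for $e\equiv 2,3\pmod 4$, and off by at most one
otherwise. In particular, no bound independent of the singularities exists, even
for log canonical Gorenstein surfaces.
\end{abstract}

\maketitle

\section{Introduction}

This article is about adjoint linear systems on normal complex projective surfaces.
Our aim is to decide how much positivity is needed to embed such a surface at its
singular points, and which features of the singularities this amount depends on.

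\subsection{}
Let $L$ be an ample Cartier divisor on a smooth projective variety $X$ of dimension
$n$. Fujita's conjecture \cite{Fuj87,Fuj88} predicts that $K_X+mL$ is free for
$m\geq n+1$ and very ample for $m\geq n+2$. For surfaces both statements follow from
Reider's theorem \cite{Reider}.

Now let $X$ be a normal Gorenstein surface. Freeness and the separation of distinct
points do not become harder in the presence of singularities, see \cite{KM}. The
tangent vectors at a singular point behave differently. Fujita's bound is known when
$X$ has only rational double points, but the general criteria contain constants
which depend on the singularities (see \ref{ss:earlier}). Thus the problem is
whether $K_X+4L$ is still very ample and, if not, what should replace the number $4$.

Our first result removes the dependence on the singularities for all local complete
intersections, in particular for all hypersurface singularities. There is no
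restriction on the multiplicity, on the geometric genus or on the discrepancies.

\begin{thm}\label{thm:A}
Let $X$ be a normal complex projective surface with complete intersection
singularities, and let $L$ be an ample Cartier divisor. Then $K_X+mL$ is very ample
for every $m\geq 4$. More generally, it separates all subschemes of length $d$ for
every $m\geq d+2$.
\end{thm}

\subsection{}
For the remaining singularities the answer is governed by the multiplicity. If $X$
is not Gorenstein, then the question already arises for the global generation of
the sheaf $\omega_X(mL)$.

\begin{thm}\label{thm:B}
Let $X$ be a normal complex projective surface all of whose points have multiplicity
at most $e$, and let $L$ be an ample Cartier divisor.
\begin{enumerate}
\item $\omega_X(mL)$ is globally generated for
$m\geq\max\{3,\lfloor e/4\rfloor+2\}$.
\item If $X$ is Gorenstein, then $K_X+mL$ is very ample for
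$m\geq\max\{4,\lfloor e/4\rfloor+2\}$.
\end{enumerate}
\end{thm}

The term $\lfloor e/4\rfloor+2$ is needed in both parts.

\begin{thm}\label{thm:C}
Let $k\geq 2$, $e=4k+2$ and $g\in\{0,1\}$. There exist a normal projective rational
surface $X$ with a unique singular point $x$, of multiplicity $e$, and an ample
Cartier divisor $L$ with $L^2=2$, such that the following holds for
$1\leq m\leq k+1$.
\begin{enumerate}
\item If $g=0$, then $x$ is the cyclic quotient singularity $\frac1e(1,1)$, and
$\omega_X(mL)$ is not globally generated.
\item If $g=1$, then $x$ is simple elliptic, hence Gorenstein and log canonical,
and $K_X+mL$ is not very ample.
\end{enumerate}
\end{thm}

\subsection{}
The table below collects the values of $m$ from which on our results apply.

\vspace{3mm}
\begin{center}
\begin{tabular}{|c|c|c|}\hline
singularities & global generation & very ampleness\\ \hline
complete intersection & $3$ & $4$\\ \hline
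Gorenstein, multiplicity $\leq e$ & $3$ & $\max\{4,\lfloor e/4\rfloor+2\}$\\ \hline
arbitrary, multiplicity $\leq e$ & $\max\{3,\lfloor e/4\rfloor+2\}$ & \\ \hline
\end{tabular}
\end{center}
\vspace{3mm}

The entries $3$ and $4$ are optimal because of $\PP^2$. By Theorem~\ref{thm:C}, the
other two are optimal for $e\equiv 2,3\pmod 4$. For $e\equiv 0,1\pmod 4$ they exceed
the optimal value by at most one, and we do not close this gap. In particular,
Fujita's very ampleness bound holds for normal Gorenstein surfaces up to
multiplicity $11$ and fails in multiplicity $14$; the multiplicities $12$ and $13$
are left undecided.

\subsection{}
We deduce Theorems~\ref{thm:A} and~\ref{thm:B} from a single statement of Reider
type. A finite subscheme is called \emph{smoothable in $X$} if it is a fiber of a
flat family of finite subschemes of $X$, over a smooth connected curve, whose general
fiber is reduced. Weil divisors are intersected in the sense of Mumford.

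\begin{thm}\label{thm:D}
Let $M$ be a nef Cartier divisor on a normal complex projective surface $X$, and let
$Z\subset X$ be a finite subscheme. For $x\in Z$ denote by $Z_x$ the component of $Z$
at $x$, by $d_x$ its length, and by $e_x$ the multiplicity of $X$ at $x$. Assume that
to every $x\in Z$ a number $\sigma_x$ is assigned by one of the following rules:
\begin{enumerate}
\item[(a)] $X$ is a complete intersection at $x$, and $\sigma_x=d_x$;
\item[(b)] $X$ is Gorenstein at $x$, $Z_x$ is smoothable in $X$, and $\sigma_x=d_x$;
\item[(c)] $e_x\geq 2$, $d_x=1$, and $\sigma_x=e_x/4$;
\item[(d)] $X$ is Gorenstein at $x$, $e_x\geq 3$, $\m_x^2\subset\cI_{Z,x}$, and
$\sigma_x=e_x/4$.
\end{enumerate}
Set $\sigma=\sum_x\sigma_x$, and consider the restriction map
\begin{equation}\label{eq:res}
H^0(X,\omega_X(M))\longrightarrow H^0(X,\omega_X(M)\otimes\cO_Z).
\end{equation}
\begin{enumerate}
\item If $M^2>4\sigma$ and \eqref{eq:res} is not onto, then there is an effective
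Weil divisor $B$ meeting $Z$ such that
\begin{equation}\label{eq:reider}
M\cdot B-\sigma\ \leq\ B^2\ <\ \tfrac12\,M\cdot B\ <\ \sigma .
\end{equation}
\item If $M=mL$, where $L$ is ample and Cartier and $m>\sigma+1$, then \eqref{eq:res}
is onto.
\end{enumerate}
\end{thm}

In cases (a) and (b) the number $\sigma$ is the length of $Z$, so \eqref{eq:reider}
is exactly the inequality proved for smooth surfaces by Reider \cite{Reider} and by
Beltrametti and Sommese \cite{BS}.

As in Reider's argument, a failure of surjectivity produces a local cohomology class
$\eta$ and a reflexive sheaf of rank two. On a singular surface Bogomolov's
inequality acquires local Riemann--Roch corrections, and a bound for them which is
valid for all sheaves is too weak for our purpose. We estimate only the sheaf at
hand. After reduction modulo $p$, the entire local contribution to the Euler
characteristic of its Frobenius pull-back is the length of the module generated by
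the Frobenius image of $\eta$. We show that this length is at most
$\sigma q^2+O(q)$, where $q$ is the power of $p$ used.

\subsection{}\label{ss:earlier}
Reider's method has been extended to normal surfaces by several authors. Catanese
\cite{Catanese} treated the rational double points of canonical models. Sakai
\cite{Sakai90} allowed arbitrary singularities, at the price of a correction term
which can be arbitrarily large. Kawachi and Ma\c{s}ek \cite{KM} obtained uniform
criteria for freeness and for the separation of points, and a criterion for first
jets which covers rational double points. Criteria for arbitrary finite subschemes,
in terms of local invariants computed on a resolution, were given by Langer
\cite{Langer01} and Enokizono \cite{Enokizono}.

The closest result known to us is that of Larsen and Tenie \cite{LT}. They bound $m$
on every normal surface in terms of the constant $C_X$ of Langer's Bogomolov
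inequality \cite{LangerBr}. This gives Fujita's bounds when $C_X=0$, e.g.\ for
rational double points. For the cone over a smooth plane curve of degree $d$ their
estimate of $C_X$ grows like $d^3$, whereas Theorem~\ref{thm:A} gives $m=4$ for all
$d$. For the canonical polarization, Liu and Rollenske \cite{LR} have recently proved
that $5K_X$ is very ample on every Gorenstein stable surface. By
Theorem~\ref{thm:C}, this does not extend to $K_X+4L$ with arbitrary $L$.

Our proof uses some known techniques. The use of Frobenius pull-backs to prove
Bogomolov instability goes back to Gieseker \cite{Gieseker}, Shepherd-Barron
\cite{SB} and Moriwaki \cite{Moriwaki}; Langer \cite{LangerInt} uses them to study
Chern classes on normal varieties. Fujita's conjecture was related to the Frobenius
action on local cohomology by Smith \cite{Smith}. The sources of the local arguments
are indicated in section~\ref{s:frob}.

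\subsection{}
Section~\ref{s:prel} contains the background on Riemann--Roch, duality, semistability
and reduction modulo $p$. In section~\ref{s:frob} we estimate the Frobenius lengths
of a local cohomology class, first in positive characteristic and then over $\CC$.
Section~\ref{s:main} contains the global argument and the proofs of
Theorems~\ref{thm:D}, \ref{thm:A} and~\ref{thm:B}. In section~\ref{s:ex} we construct
the surfaces of Theorem~\ref{thm:C} and give applications to pluricanonical maps and
to smooth varieties of higher dimension.

\section{Preliminaries}\label{s:prel}

In this section $X$ is a normal projective surface over an algebraically closed field
$\Bbbk$, of any characteristic unless stated otherwise. Lengths are denoted by $\ell$.

\subsection{Weil divisors and Riemann--Roch}
Let $\pi:Y\to X$ be a resolution with exceptional curves $E_i$. For a Weil divisor $D$
on $X$, the rational divisor $\pi^*D$ is determined by $\pi_*\pi^*D=D$ and
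$\pi^*D\cdot E_i=0$ for all $i$. One sets $D\cdot D'=\pi^*D\cdot\pi^*D'$, and this
pairing satisfies the Hodge index theorem. Moreover,
$\pi_*\cO_Y(\lfloor\pi^*D\rfloor)=\cO_X(D)$. For all this see
\cite{Mumford61,Sakai84}.

\begin{thm}[\textbf{Local vanishing} {\cite[Theorem 10.4]{Kollar}}]\label{thm:van}
If $N$ is a divisor on $Y$ with $N\cdot E_i\geq 0$ for all $i$, then
$R^1\pi_*\cO_Y(K_Y+N)=0$.
\end{thm}

We need the following weak form of the Riemann--Roch theorem for Weil divisors
(cf.~\cite{Blache}) in positive characteristic, so we include the argument.

\begin{lemma}\label{lem:RR}
For any Weil divisor $D$ one has $\chi(\cO_X(nD))=\frac12n^2D^2+O(n)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Set $D_n=\lfloor n\pi^*D\rfloor$. The difference $n\pi^*D-D_n$ is exceptional with
coefficients in $[0,1)$. Hence $\chi(\cO_Y(D_n))=\frac12n^2D^2+O(n)$, and the numbers
$D_n\cdot E_i$ are bounded. Since
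$\chi(\cO_X(nD))=\chi(\cO_Y(D_n))+\ell(R^1\pi_*\cO_Y(D_n))$, it is enough to bound the
last term. By negative definiteness there is an effective exceptional divisor $G$ with
$(D_n-G-K_Y)\cdot E_i\geq 0$ for all $n$ and $i$. By Theorem~\ref{thm:van} the last
term equals $h^1(\cO_G(D_n))$. This is bounded, because $\cO_G(D_n)$ is an iterated
extension of a fixed number of line bundles of bounded degree on the curves $E_i$.
\end{proof}

\subsection{Local cohomology and duality}\label{ss:lc}
Let $(R,\m)$ be the local ring of $X$ at a closed point $x$. It is Cohen--Macaulay. We
write $e$ for its multiplicity, $\omega$ for its canonical module, and
$\HH=H^2_\m(R)$. For a system of parameters $s,t$ and $u\in R$, we denote by
$[u/st]\in\HH$ the class of the \v{C}ech cocycle $u/(st)$. We use the following
standard facts (see \cite[Chapters 3 and 4]{BH}).
\begin{enumerate}
\item[(i)] The map $u\mapsto[u/st]$ identifies $R/(s,t)$ with the submodule of $\HH$
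killed by $(s,t)$.
\item[(ii)] $\HH$ is the Matlis dual of $\omega$. Thus, for an $\m$-primary ideal $I$,
the submodule $(0:_\HH I)$ is the dual of $\omega/I\omega$. If $R$ is Gorenstein, then
$\HH$ is the injective hull of $\Bbbk$.
\item[(iii)] If the classes of $s,t\in\m$ in $\m/\m^2$ are general, then $(s,t)$ is a
reduction of $\m$, that is, $\m^{r+1}=(s,t)\m^r$ for some $r$. For any such reduction
$\ell(R/(s,t))=e$.
\end{enumerate}

Given a Cartier divisor $M$, we fix a local generator of $\cO_X(M)$ at each point under
consideration, and use it to identify $H^2_x(\cO_X(-M))$ with $\HH$.

\begin{lemma}\label{lem:dual}
If \eqref{eq:res} is not onto, then there is a nonzero element
$\eta=(\eta_x)\in\bigoplus_{x\in Z}H^2_x(\cO_X(-M))$ which is killed by $\cI_Z$ and has
zero image in $H^2(X,\cO_X(-M))$.
\end{lemma}

\begin{proof}
By Serre duality, the transpose of \eqref{eq:res} is the map
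$$\Ext^2(\omega_X(M)\otimes\cO_Z,\omega_X)\to\Ext^2(\omega_X(M),\omega_X)
=H^2(X,\cO_X(-M)).$$
It factors through the cohomology with supports $\bigoplus_{x\in Z}H^2_x(\cO_X(-M))$, and
by local duality its source is identified in this way with the submodule killed by
$\cI_Z$. Take a nonzero element of its kernel.
\end{proof}

\subsection{Semistable bundles of rank two}
In characteristic $p>0$, the letter $q$ always stands for a power of $p$, and $F_q$ for
the corresponding iterate of the absolute Frobenius morphism.

\begin{thm}[\textbf{Flenner's restriction theorem} {\cite{Flenner},
\cite[Theorem 7.1.1]{HL}}]\label{thm:Flenner}
Assume that $\Bbbk=\CC$. Let $H$ be very ample, and let $\cG$ be a torsion-free sheaf
on $X$ which is slope semistable with respect to $H$. Then $\cG|_C$ is semistable for
$a\gg0$ and general $C\in|aH|$.
\end{thm}

The next estimate is classical, cf.~\cite{SB,Moriwaki}.

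\begin{lemma}\label{lem:curve}
Let $W$ be a semistable bundle of rank two on a smooth projective curve $C$ in
characteristic $p$, and set $\gamma=\max\{g(C)-1,0\}$. Then every invertible subsheaf of
$F_q^*W$ has degree at most $\frac12q\deg W+q\gamma/p$.
\end{lemma}

\begin{proof}
We may assume that $F_q^*W$ is unstable. Let $q_0$ be minimal with $F_{q_0}^*W$
unstable, so that $p\leq q_0\leq q$. Let $N$ be the destabilizing line subbundle and $Q$
the quotient. By minimality and Cartier descent, $N$ is not preserved by the canonical
connection. This gives a nonzero linear map $N\to Q\otimes\omega_C$, whence
$\deg N\leq\frac12q_0\deg W+\gamma$. Now $F_q^*W$ is an extension of $Q^{q/q_0}$ by
$N^{q/q_0}$, and $\deg Q<\deg N$. So its invertible subsheaves have degree at most
$(q/q_0)\deg N$.
\end{proof}

\subsection{Reduction modulo \texorpdfstring{$p$}{p}}\label{ss:red}
A finite collection of complex varieties, points, functions, sheaves and maps has a model
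over a finitely generated $\ZZ$-subalgebra $A\subset\CC$. The geometric fibers of the
model over the closed points of $\Spec A$ are its \emph{reductions modulo $p$}; every
sufficiently large prime $p$ occurs. A property holds for \emph{almost all} reductions if
it holds for all of them once $A$ is suitably enlarged. Two models become isomorphic after
enlarging $A$, so this notion does not depend on the model, and finitely many such
properties can be imposed together. We keep the same letters for the reduced objects.

Almost all reductions preserve the following: identities between functions or ideals;
lengths of finite subschemes; flatness; exact sequences of vector bundles; and the
properties of being reduced, integral, normal, smooth, Gorenstein or a local complete
intersection. They preserve semistability of a bundle on a curve, since this is an open
condition \cite{Maruyama}. If we include a resolution and its exceptional curves in the
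model, they also preserve the intersection numbers of given Weil divisors.

\section{The Frobenius lengths of a local cohomology class}\label{s:frob}

We keep the notation of \ref{ss:lc}. Until \ref{ss:zero} we assume that $\Bbbk$ has
characteristic $p>0$. The morphism $F_q$ acts additively on $\HH$, sending $\eta=[u/st]$
to $\eta^{[q]}=[u^q/s^qt^q]$. We set
$$\lambda_q(\eta):=\ell\big(R\cdot\eta^{[q]}\big).$$
By \ref{ss:lc}(i), this is the length of the submodule of $R/(s^q,t^q)$ generated
by $u^q$.

\subsection{Smooth points}
Suppose that $\eta$ is killed by an ideal $I$ of colength $d$. Then $\eta^{[q]}$ is killed
by the ideal $I^{[q]}$ generated by the $q$-th powers of the elements of $I$. For a regular
local ring $S$ the Frobenius morphism is flat \cite{Kunz}, so every ideal $J$ of finite
colength satisfies
\begin{equation}\label{eq:kunz}
\ell(S/J^{[q]})=q^{\dim S}\,\ell(S/J).
\end{equation}
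Hence $\lambda_q(\eta)\leq dq^2$ at a smooth point. At a singular point
$\ell(R/I^{[q]})$ can be much larger than $dq^2$. Nevertheless, the inequality for
$\lambda_q(\eta)$ survives in the next two situations.

\subsection{Complete intersections}
Here we compare the Frobenius action of $R$ with that of an ambient regular ring, as in
Fedder's criterion \cite{Fedder}, and filter by the powers of the equations
(cf.~\cite{Dutta}).

\begin{lemma}\label{lem:ci}
Assume that $R$ is a complete intersection, and that $\eta\in\HH$ is killed by an ideal
$I$ of colength $d$. Then $\lambda_q(\eta)\leq dq^2$.
\end{lemma}

\begin{proof}
Write $R=S/(f_1,\dots,f_c)$ with $S$ regular local of dimension $c+2$, and let
$J\subset S$ be the preimage of $I$. Write $\eta=[u/st]$ and lift $u,s,t$ to $S$. The
ideal $\mathfrak b=(f_1,\dots,f_c,s,t)$ is generated by a regular sequence, and
$Ju\subset\mathfrak b$ by \ref{ss:lc}(i). Let $N$ be the submodule of
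$S/\mathfrak b^{[q]}$ generated by $u^q$. It is killed by $J^{[q]}$, so \eqref{eq:kunz}
gives
$$\ell(N)\leq d\,q^{c+2}.$$
Multiplication by $(f_1\cdots f_c)^{q-1}$ embeds $R/(s^q,t^q)$ into
$S/\mathfrak b^{[q]}$. Therefore
$$\lambda_q(\eta)=\ell\big((f_1\cdots f_c)^{q-1}N\big).$$
Let $N'$ be any module of finite length with $f^qN'=0$. For $0\leq i<q$, multiplication
by $f^{q-1-i}$ maps $f^iN'/f^{i+1}N'$ onto $f^{q-1}N'$. Hence
$\ell(f^{q-1}N')\leq\ell(N')/q$. Since every $f_j^q$ kills $N$, we can apply this
successively to $f_1,\dots,f_c$. We obtain $\lambda_q(\eta)\leq\ell(N)/q^c\leq dq^2$.
\end{proof}

\subsection{Smoothable subschemes}
For $d=1$ the next lemma is the familiar fact that the Frobenius splitting numbers of a
Gorenstein ring do not exceed the rank of $F_{q*}R$, see \cite{HuLe}.

\begin{lemma}\label{lem:sm}
Assume that $R$ is Gorenstein, and that $\eta\in\HH$ is killed by the ideal $I$ of a
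subscheme $Z$ of length $d$ which is supported at $x$ and smoothable in $X$. Then
$\lambda_q(\eta)\leq dq^2$.
\end{lemma}

\begin{proof}
Let $\Spec S$ be an affine neighborhood of $x$, and let $N=F_{q*}S$. This is a finite
$S$-module of rank $q^2$. Generators of $N$ and of $\Hom_S(N,S)$ give maps
$S^a\to N\to S^b$. Their composition $\Phi$ is a matrix of rank at most $q^2$ over the
domain $S$.

The induced map $N\otimes_S\HH\to\HH^b$ is injective, because its Matlis dual is the
surjection $\widehat R^{\,b}\to\Hom_S(N,\widehat R)$. On the other hand
$N\otimes_S\HH=F_{q*}\HH$, where $v\otimes\eta$ corresponds to $v\eta^{[q]}$. Since
$\Bbbk$ is perfect, $F_{q*}$ preserves lengths. So $\lambda_q(\eta)$ is the length of the
image of the map $S^a\to\HH^b$, $w\mapsto\Phi(w)\eta$. As $I\eta=0$, this is at most the
rank of the $\Bbbk$-linear map $\Phi|_Z:\cO_Z^a\to\cO_Z^b$.

Let $\{Z_\tau\}$ be a smoothing of $Z$; after shrinking its base we may assume that it
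lies in $\Spec S$. For general $\tau$ the scheme $Z_\tau$ consists of $d$ reduced points,
so $\Phi|_{Z_\tau}$ has rank at most $dq^2$. The maps $\Phi|_{Z_\tau}$ are the fibers of
a map of vector bundles on the base, hence the same bound holds for $Z$.
\end{proof}

\subsection{The estimate by the multiplicity}
In the next lemma $R$ need not be Gorenstein. The factor $1/4$ comes from local duality.

\begin{lemma}\label{lem:mult}
Assume that $\eta=\sum_i[u_i/s_it_i]$ is a finite sum, where each $(s_i,t_i)$ is a
reduction of $\m$ and each $u_i$ lies in $\m$. Then
$\lambda_q(\eta)\leq\frac e4\,q^2+O(q)$.
\end{lemma}

\begin{proof}
Choose $r$ with $\m^{r+1}=(s_i,t_i)\m^r$ for all $i$. Then
$$\m^{q+r}u_i^q\subset\m^{2q+r}\subset(s_i,t_i)^{2q}\subset(s_i^q,t_i^q).$$
Hence $\m^{q+r}$ kills the cyclic module $N=R\eta^{[q]}$. Set
$a=\lceil(q+r)/2\rceil$. Then $N/\m^aN$ is a quotient of $R/\m^a$, while $\m^aN$ is
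contained in $(0:_\HH\m^a)$. By \ref{ss:lc}(ii),
$$\lambda_q(\eta)\leq\ell(R/\m^a)+\ell(\omega/\m^a\omega).$$
Both $R$ and $\omega$ have rank one, so each of the two terms equals
$\frac12ea^2+O(a)=\frac18eq^2+O(q)$.
\end{proof}

\subsection{Frobenius bounds in characteristic zero}\label{ss:zero}
From now on $X$ is defined over $\CC$. A class $\eta=[u/st]$ is reduced modulo $p$ by
reducing the functions $u,s,t$. Two presentations of $\eta$ give the same class in almost
all reductions.

\begin{dfn}
A number $\sigma\geq0$ is a \emph{Frobenius bound} for $\eta\in\HH$ if
$\lambda_q(\eta)\leq\sigma q^2+O(q)$ in almost all reductions modulo $p$. The implied
constant may depend on the reduction.
\end{dfn}

\begin{prop}\label{prop:bounds}
In each of the cases \textup{(a)--(d)} of Theorem~\ref{thm:D}, the number $\sigma_x$ is a
Frobenius bound for every $\eta\in\HH$ killed by $\cI_{Z,x}$.
\end{prop}

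\begin{proof}
In cases (a) and (b) the hypotheses of Lemmas~\ref{lem:ci} and~\ref{lem:sm}, respectively,
hold in almost all reductions; in case (b) we include the smoothing in the model.

In cases (c) and (d) it suffices to write $\eta$, over $\CC$, in the form required by
Lemma~\ref{lem:mult}. Indeed, this expression, the equalities $\m^{r+1}=(s_i,t_i)\m^r$,
and the multiplicity $e=\ell(R/(s_i,t_i))$ are preserved in almost all reductions.

In case (c) we have $\m\eta=0$. Let $(s,t)$ be a reduction of $\m$. By \ref{ss:lc}(i),
$\eta=[u/st]$ for some $u$. If $u$ were a unit, then $R\eta$ would have length $e\geq2$,
which is impossible. So $u\in\m$.

In case (d) we have $\m^2\eta=0$ and $n:=\dim\m/\m^2\geq3$. Consider the triples formed by
a hyperplane of $\m/\m^2$ and two vectors in it. They are parametrized by an irreducible
variety, and every pair of vectors occurs since $n\geq3$. By \ref{ss:lc}(iii), a general
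hyperplane therefore contains the classes of two generators of a reduction of $\m$. Taking
$n$ general hyperplanes, we get ideals $I_1,\dots,I_n$ of colength two with
$\bigcap_iI_i=\m^2$, each containing a reduction $(s_i,t_i)$ of $\m$. Since $R$ is
Gorenstein, Matlis duality gives $(0:_\HH\m^2)=\sum_i(0:_\HH I_i)$. So
$\eta=\sum_i\eta_i$ with $I_i\eta_i=0$, and $\eta_i=[u_i/s_it_i]$ by \ref{ss:lc}(i).
Finally $\ell(R\eta_i)\leq2<e$, hence $u_i$ is not a unit.
\end{proof}

\section{The Main Theorem}\label{s:main}

We now show that a Frobenius bound can take the place of the second Chern class in
Reider's argument. No assumption is made on the singularities.

\begin{thm}\label{thm:main}
Let $M$ be a nef Cartier divisor on a normal complex projective surface $X$. Let
$\eta=(\eta_x)\in\bigoplus_xH^2_x(\cO_X(-M))$ be a nonzero element with zero image in
$H^2(X,\cO_X(-M))$, where $x$ runs over a finite set. Let $\sigma_x$ be a Frobenius bound
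for $\eta_x$, set $\sigma=\sum_x\sigma_x$, and assume that $M^2>4\sigma$. Then there is an
effective Weil divisor $B$, passing through every $x$ with $\eta_x\neq0$, such that
\begin{equation}\label{eq:main}
B\cdot(M-B)\leq\sigma\qquad\text{and}\qquad 2M\cdot B<M^2.
\end{equation}
\end{thm}

\begin{proof}
Let $\Sigma$ be a finite set containing the given points and the singular points of $X$.
At the added points we put $\eta_x=0$ and $\sigma_x=0$. Let $j:U=X\setminus\Sigma\to X$ be
the inclusion. By the exact sequence
$$H^1(U,\cO_U(-M))\to\bigoplus_{x\in\Sigma}H^2_x(\cO_X(-M))\to H^2(X,\cO_X(-M)),$$
$\eta$ is the boundary of the class of an extension of vector bundles
\begin{equation}\label{eq:ext}
0\to\cO_U\to V\to\cO_U(M)\to0.
\end{equation}
If $\eta_x=[u/st]$, then on a punctured affine neighborhood of $x$ this extension is given
by the cocycle $u/(st)$. We include these descriptions in all the models below.

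\medskip
\noindent\emph{Step 1. A lower bound for the Euler characteristic.}
In a reduction modulo $p$, consider the coherent reflexive sheaves $V_q=j_*F_q^*V$. Pulling
back \eqref{eq:ext} and applying $j_*$, we get an exact sequence
$$0\to\cO_X\to V_q\to\cO_X(qM)\to R^1j_*\cO_U=\bigoplus_{x\in\Sigma}H^2_x(\cO_X).$$
Near $x$ the pulled back extension has the cocycle $u^q/(s^qt^q)$. So the last map sends a
local generator to $\eta_x^{[q]}$, and its image has length $\sum_x\lambda_q(\eta_x)$. Thus
$$\chi(V_q(-rM))=\chi(\cO_X(-rM))+\chi(\cO_X((q-r)M))-\sum_x\lambda_q(\eta_x)$$
for every integer $r$. Consequently, in almost all reductions and uniformly for
$0\leq r\leq q$,
\begin{equation}\label{eq:lower}
\chi(V_q(-rM))\geq\tfrac12\big(r^2+(q-r)^2\big)M^2-\sigma q^2-O(q).
\end{equation}

\medskip
\noindent\emph{Step 2. Instability over $\CC$.}
Fix a very ample divisor $H$. We claim that $j_*V$ is not slope semistable with respect to
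$H$. Suppose that it is. By Theorem~\ref{thm:Flenner} there is a smooth connected projective
curve $C\subset U$ with $C^2\geq1$ and $V|_C$ semistable. Set $\gamma=\max\{g(C)-1,0\}$.
Choose a reduction in which \eqref{eq:lower} holds, $V|_C$ is semistable, and $p$ is odd
and so large that
\begin{equation}\label{eq:plarge}
4\gamma^2/p^2<\tfrac14M^2-\sigma .
\end{equation}
This reduction stays fixed, and $q$ will tend to infinity. Let
$\cG=V_q(-\frac{q-1}2M)$. By \eqref{eq:lower},
\begin{equation}\label{eq:chiG}
\chi(\cG)\geq\big(\tfrac14M^2-\sigma\big)q^2-O(q).
\end{equation}

The bundle $\cG|_U$ has determinant $\cO_U(M)$, so its dual is $\cG|_U(-M)$. Since
$\omega_X=j_*\omega_U$, Serre duality gives
$$H^2(X,\cG)^*=\Hom(\cG,\omega_X)=H^0(U,\cG|_U(K_U-M)).$$
Let $W$ be either of the bundles $\cG|_U$ and $\cG|_U(K_U-M)$. By Lemma~\ref{lem:curve},
every invertible subsheaf of $W|_C$ has degree at most
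$$\theta:=q\gamma/p+c,$$
where $c\geq0$ does not depend on $q$. Filter $H^0(U,W)$ by the order of vanishing along
$C$. The $i$-th graded piece, $i\geq0$, embeds into $H^0(C,W(-iC)|_C)$. This space is zero
for $i>\theta$, because $C^2\geq1$. For every $i\geq 0$ its dimension is at most
$2(\theta+1)$, because a nonzero section cannot vanish at $\lfloor\theta\rfloor+1$ given
points. Hence $h^0(U,W)\leq2(\theta+1)^2$, and
$$\chi(\cG)\leq h^0(X,\cG)+h^2(X,\cG)\leq4(\theta+1)^2=4\gamma^2q^2/p^2+O(q).$$
For large $q$ this contradicts \eqref{eq:plarge} and \eqref{eq:chiG}. The claim follows.

\medskip
\noindent\emph{Step 3. The divisor $B$.}
We work over $\CC$ again. By Step 2, $V$ has a saturated invertible subsheaf $N$ with
$N\cdot H>\frac12M\cdot H\geq 0$. Such a sheaf has no nonzero map to $\cO_U$, so the
composition $N\to V\to\cO_U(M)$ is nonzero. Let $B$ be the closure in $X$ of its divisor
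of zeros. Then $N=\cO_U(M-B)$ and
\begin{equation}\label{eq:H}
(M-2B)\cdot H>0.
\end{equation}
If $x\notin B$, then $N$ splits \eqref{eq:ext} on a punctured neighborhood of $x$, and so
$\eta_x=0$. Thus $B$ passes through every $x$ with $\eta_x\neq0$.

Add to $\Sigma$ the finitely many points where $V/N$ is not locally free. Then we have an
exact sequence of vector bundles
$$0\to\cO_U(M-B)\to V\to\cO_U(B)\to0.$$
Choose a reduction which preserves this sequence and the intersection numbers of $M$ and
$B$, and in which \eqref{eq:lower} holds. There we obtain exact sequences
$$0\to\cO_X(q(M-B))\to V_q\to\cO_X(qB),$$
where the last map has a cokernel of finite length. By Lemma~\ref{lem:RR},
$$\chi(V_q)\leq\tfrac12q^2\big((M-B)^2+B^2\big)+O(q)
=\tfrac12q^2M^2-q^2\,B\cdot(M-B)+O(q).$$
Comparing this with \eqref{eq:lower} for $r=0$, we get $B\cdot(M-B)\leq\sigma$.

Finally, $(M-2B)^2\geq M^2-4\sigma>0$. By \eqref{eq:H} and the Hodge index theorem, $M-2B$
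lies in the same component of the cone of classes with positive square as $H$. So does the
nef class $M$. Hence $M\cdot(M-2B)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
(1) Lemma~\ref{lem:dual} provides a class $\eta$, and by Proposition~\ref{prop:bounds} each
$\sigma_x$ is a Frobenius bound for $\eta_x$. Theorem~\ref{thm:main} gives an effective
divisor $B$ which meets $Z$ and satisfies \eqref{eq:main}. This contains the first
inequality of \eqref{eq:reider}. If $M\cdot B>0$, then the Hodge index theorem and
\eqref{eq:main} give $B^2\leq(M\cdot B)^2/M^2<\frac12M\cdot B$. If $M\cdot B=0$, then
$B^2<0$, since $B$ is not numerically trivial. This proves the second inequality, and the
third follows from the first two.

(2) We have $M^2\geq m^2>(\sigma+1)^2\geq4\sigma$. Suppose that \eqref{eq:res} is not onto,
and take $B$ as above. Since $L$ is ample and Cartier, $b=L\cdot B$ is a positive integer,
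and $b<\frac12mL^2$ by \eqref{eq:main}. The function $y\mapsto my-y^2/L^2$ is increasing
for $y\leq\frac12mL^2$. Therefore
$$\sigma\geq mb-B^2\geq mb-\frac{b^2}{L^2}\geq m-\frac1{L^2}\geq m-1,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
A line bundle on a projective variety is very ample if and only if it separates all
subschemes of length two. So Theorem~\ref{thm:A} is Theorem~\ref{thm:D}(2), with rule (a)
used at every point.

For Theorem~\ref{thm:B}(1) it is enough, by Nakayama's lemma, to consider a reduced point
$Z=\{x\}$. We take $\sigma=1$ by (a) if $x$ is a smooth point, and $\sigma=e_x/4$ by (c)
otherwise.

For Theorem~\ref{thm:B}(2) let $Z$ have length two. If $Z$ is reduced, we take $\sigma=2$
by (b). Otherwise $Z$ is supported at one point $x$. If $e_x\leq2$, then $X$ is a
hypersurface at $x$, since the embedding dimension is at most $e_x+1$ by \ref{ss:lc}(iii).
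In this case we take $\sigma=2$ by (a). If $e_x\geq3$, we take $\sigma=e_x/4$ by (d).

In every case the assumed bound on $m$ gives $m>\sigma+1$.
\end{proof}

\section{Examples and some applications}\label{s:ex}

We first construct the surfaces of Theorem~\ref{thm:C}. Fix $k\geq2$ and $g\in\{0,1\}$,
and set $e=4k+2$.

\begin{lemma}\label{lem:Y}
There is a smooth projective rational surface $Y$ containing a smooth rational curve
$\widetilde B$ and a smooth curve $E$ of genus $g$ with the following properties.
\begin{enumerate}
\item $\widetilde B^2=-k$, $E^2=-e$, and the two curves meet transversally in $2k+1$ points.
\item For $D=2\widetilde B+E$, the line bundle $\cO_E(D)$ is trivial.
\item Every curve on $Y$ meets $\Gamma=\widetilde B\cup E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_-$ be the negative section and $f$ a fiber of the Hirzebruch surface $\FF_1$. Take a
general member $B_0$ of the very ample system $|C_-+kf|$. Take a general member $E_0$ of
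$|C_-+(k+2)f|$ if $g=0$, and of $|-K_{\FF_1}|=|2C_-+3f|$ if $g=1$. Then $B_0$ is smooth and
rational with $B_0^2=2k-1$, the curve $E_0$ is smooth of genus $g$, and they meet
transversally in $2k+1$ points.

The line bundle $\cO_{E_0}(2B_0+E_0)$ is very ample of degree $e+E_0^2$. Choose a reduced
divisor in its linear system which is disjoint from $B_0$, and let $Y_1\to\FF_1$ be the
blow-up of its points. Let $Y\to Y_1$ be the blow-up of $3k-1$ distinct points
$P_i\in B_0\setminus E_0$, with exceptional curves $G_i$. The strict transforms
$\widetilde B$ of $B_0$ and $E$ of $E_0$ satisfy (1) and (2), and $\Gamma$ is identified
with $B_0\cup E_0$.

We show that (3) holds for very general $P_i$. For a nonzero integer vector $(a_i)$, the
morphism
$$(B_0\setminus E_0)^{3k-1}\to\Pic(\Gamma),\qquad
(P_i)\mapsto\cO_\Gamma\big(\textstyle\sum a_iP_i\big),$$
is not constant. Indeed, let $z$ be a coordinate on $B_0$ and let $a\neq0$. If
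$\cO_\Gamma(aP-aP')$ is trivial, then $\big((z-P)/(z-P')\big)^a$ takes the same value at
all points of $B_0\cap E_0$. For fixed $P$ this happens for only finitely many $P'$.

Since $\Pic(Y_1)$ is countable, we can therefore choose the $P_i$ so that
$\cO_\Gamma(\sum a_iP_i)$ is the restriction of a line bundle on $Y_1$ only when all $a_i$
vanish. Let $C\subset Y$ be an irreducible curve disjoint from $\Gamma$, and set
$a_i=C\cdot G_i$. Then $C+\sum a_iG_i$ is pulled back from $Y_1$, and it restricts to
$\sum a_iP_i$ on $\Gamma$. So all $a_i$ are zero. Hence $C$ has degree zero with respect to
$\widetilde B+\sum G_i$, which is the pull-back of the ample divisor $B_0$. Thus $C$ is an
exceptional curve of $Y\to\FF_1$. But all these curves meet $\Gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We use the notation of Lemma~\ref{lem:Y}. We have $D\cdot E=0$, $D\cdot\widetilde B=1$ and
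$D^2=2$. By (3), $D$ has positive degree on every irreducible curve other than $E$.

First we contract $E$. Since $g\leq1$, we have $H^1(E,\cO_E(-iE))=0$ for all $i\geq1$. So a
trivializing section of $\cO_E(D)$ lifts to every thickening of $E$. Fix $a>2k+1$. The
divisor $aD-E$ is effective with support $\Gamma$, and it has positive degree on
$\widetilde B$ and on $E$. By (3) and the Nakai criterion it is ample. Choose $i$ such that
$i(aD-E)$ is free and $i(aD-E)-K_Y$ is ample. By Kodaira vanishing,
$H^1(Y,\cO_Y(bD-iE))=0$ for all $b\geq ia$. Since $\cO_{iE}(bD)$ is trivial, $|bD|$ has a
member disjoint from $E$ for all such $b$. In particular $|iaD|$ is free. Its Stein
factorization is a birational morphism $\pi:Y\to X$ onto a normal projective surface, which
contracts exactly $E$, to a point $x$. Using two consecutive values of $b$, we see that
$\cO_Y(D)$ is trivial near $E$. Hence $D=\pi^*L$ for an ample Cartier divisor $L$, and
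$L^2=2$.

If $g=0$, then $x$ is the rational singularity $\frac1e(1,1)$, it has multiplicity $e$
\cite{Artin}, and $\pi_*\omega_Y=\omega_X$. If $g=1$, then $x$ is a simple elliptic
singularity, which is Gorenstein of multiplicity $e$ \cite{Saito}. In that case
$K_Y=\pi^*K_X-E$, so $\pi_*\omega_Y=\m_x\omega_X$; and if $K_X+mL$ is very ample, then
$\m_x\omega_X(mL)$ is globally generated. So in both cases it suffices to prove that
$\pi_*\omega_Y(mD)$ can be globally generated only if $m\geq k+2$.

Assume that it is globally generated, with $m\geq 1$. By Theorem~\ref{thm:van} we have
$R^1\pi_*\omega_Y(mD-E)=0$. So $\pi_*\omega_Y(mD)$ maps onto the skyscraper sheaf
$H^0(E,\omega_Y(mD)|_E)$, which is killed by $\m_x$. It follows that the first of the two
restriction maps
$$H^0(Y,\omega_Y(mD))\to H^0(E,\omega_Y(mD)|_E)\to
H^0(E\cap\widetilde B,\omega_Y(mD)|_{E\cap\widetilde B})\cong\CC^{2k+1}$$
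is onto. The second is onto as well, because
$$(K_Y+mD-\widetilde B)\cdot E=2g-2+e-(2k+1)>2g-2.$$
But the composition also factors through $H^0(\widetilde B,\omega_Y(mD)|_{\widetilde B})$.
Since $(K_Y+mD)\cdot\widetilde B=k-2+m$, this space has dimension $k-1+m$. Hence
$k-1+m\geq2k+1$, that is, $m\geq k+2$.
\end{proof}

\begin{exam}
Let us look at the curve $B=\pi(\widetilde B)$ on these surfaces. We have $L=2B$,
$L\cdot B=1$ and $B^2=\frac12$. For $M=(k+1)L$ this gives
$$B\cdot(M-B)=k+\tfrac12=\tfrac e4,$$
so $B$ realizes equality in the first inequality of \eqref{eq:reider}.

Take $g=1$. The surjections $\m_x\to H^0(E,\cO_E(-E))\to\CC^{2k+1}$ found in the last proof
show that the $2k+1$ branches of $B$ at $x$ are smooth, with independent tangent lines. So
the delta invariant of $(B,x)$ is $2k$, and $p_a(B)=2k$. On the other hand,
$K_X\cdot B=3k-1$. Hence
$$B\cdot(B+K_X)-(2p_a(B)-2)=\tfrac32-k.$$
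The left hand side is twice the local correction term in Blache's adjunction formula
\cite{Blache}. It vanishes for Cartier divisors, but here it is negative and unbounded,
although $2B$ is Cartier. As a result, the degree of $K_X+mL$ on $B$ reaches $2p_a(B)+1$
only at $m=k+2$.
\end{exam}

\begin{exam}
Let $X$ be any normal Gorenstein projective surface, $L$ an ample Cartier divisor, and
$m\geq4$. By Theorem~\ref{thm:D} with rule (b), the system $|K_X+mL|$ defines an injective
morphism whose differential is nonzero on every tangent direction which is a limit of
secants of $X$. Thus the directions lost in Theorem~\ref{thm:C}(2) for $4\leq m\leq k+1$
are not limits of secants. By Theorem~\ref{thm:A}, at a complete intersection point no
direction is lost.
\end{exam}

Taking $L=K_X$ in Theorems~\ref{thm:A} and~\ref{thm:B}, we obtain Bombieri's bound without
assuming that the singularities are log canonical (compare \cite{LR}).

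\begin{cor}
Let $X$ be a normal Gorenstein projective surface with $K_X$ ample. If $X$ is a local
complete intersection, or if all its points have multiplicity at most $11$, then $mK_X$ is
very ample for every $m\geq5$.
\end{cor}

The surfaces which occur as fibers or as complete intersections in a smooth variety can be
arbitrarily far from log canonical, but they are always local complete intersections. This
gives the following cases of Fujita's conjecture for smooth varieties.

\begin{cor}
Let $W$ be a smooth complex variety of dimension $n$, and let $L$ be a divisor on it.
\begin{enumerate}
\item Let $\varphi:W\to T$ be a flat projective morphism to a smooth variety, all of whose
fibers are normal surfaces. If $L$ is $\varphi$-ample, then $K_W+mL$ is $\varphi$-very
ample for $m\geq4$.
\item Assume that $W$ is projective, that $L$ is ample, and that $n-2$ members of $|L|$
intersect scheme-theoretically in a normal surface $X$. Then $|K_W+mL|$ embeds $X$ for
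$m\geq n+2$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Every fiber $X$ is a local complete intersection, so $K_X+mL|_X$ is very ample by
Theorem~\ref{thm:A}. Its higher cohomology vanishes, by Mumford's vanishing theorem for
normal surfaces \cite{Mumford67} and Serre duality. Hence $\varphi_*\cO_W(K_W+mL)$ commutes
with base change, and the statement follows.

(2) By Kodaira vanishing and the Koszul resolution of $\cO_X$, every section of
$(K_W+mL)|_X=K_X+(m-n+2)L|_X$ extends to $W$. Now apply Theorem~\ref{thm:A}.
\end{proof}

\end{document}
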